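\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[The fake monster formal supergroup]{The integral no-ghost theorem and the fake monster formal supergroup}
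\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1999, Richard Borcherds integrated the fake monster Lie algebra of the bosonic string to a formal group over $\ZZ$ and proved an integral no-ghost theorem. His construction needs generators of norms $2$ and $0$, and these do not suffice for the even states of the superstring. We construct a smooth formal supergroup over $\ZZ$ whose Lie superalgebra is an integral form of Scheithauer's fake monster superalgebra. We also prove a no-ghost theorem over $\ZZ[\frac12]$ in the Neveu-Schwarz and Ramond sectors, by which the primitive root spaces of this form are self-dual away from $2$. Both results are obtained by transferring vertex operators $p$-adically from signature $(5,5)$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The fake monster superalgebra $\fg=\fg^0\oplus\fg^1$ is the Lie superalgebra of physical states of a chiral superstring whose momenta lie in the even unimodular Lorentzian lattice $\II_{9,1}$. It is graded by this lattice, and its root multiplicities are
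\begin{equation}\label{mult}
\dim\fg^0_\alpha=\dim\fg^1_\alpha=c(-\alpha^2/2),\qquad
\sum_n c(n)q^n=8\prod_{m\ge1}\Big(\frac{1+q^m}{1-q^m}\Big)^8=8+128q+\cdots.
\end{equation}
Scheithauer \cite{Sch} constructed it over $\CC$ and showed that it is a generalized Kac-Moody superalgebra whose simple roots all have norm $0$. It is the superstring counterpart of the fake monster Lie algebra, which is graded by $\II_{25,1}$.

Since the work of Kostant \cite{Kos}, the passage from a Lie algebra to a group over $\ZZ$ has been made through an integral form of the enveloping algebra with a divided power basis. Such a form amounts to a formal group law with integer coefficients. For the classical finite-dimensional Lie superalgebras, see Fioresi and Gavarini \cite{FG}; integral forms of affine vertex superalgebras are studied by Guo and Zhao \cite{GZ}. These constructions start from divided powers of real root vectors, of which $\fg$ has none.

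The closest earlier result is due to Borcherds \cite{Bor99}, who built such a form for the fake monster Lie algebra by lifting its root vectors of norms $2$ and $0$ to formal curves. He also proved a no-ghost theorem over $\ZZ$ for the bosonic string, which controls the discriminants of the lattices of physical states. That theorem supplied a missing step in modular moonshine \cite{Bor98}; see \cite{CU} for later developments. Borcherds pointed out two limits of his construction: there was no evident way to lift root vectors of negative norm, and $\II_{25,1}$ was the only indefinite lattice known for which such liftings are unnecessary.

For the superstring they are necessary. A positive root of norm $-2$ is a sum of simple roots in just one way, so the even simple root vectors produce only $8\cdot 8=64$ of its $128$ even dimensions. The remaining ones are brackets of odd vectors, and an odd vector comes with no curve from which a lifting of the bracket could be built. To our knowledge, neither a formal supergroup over $\ZZ$ for $\fg$ nor an integral no-ghost theorem for the superstring has been available.

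This paper provides both. Theorem \ref{noghost} identifies the lattices of physical states, in both sectors, with lattices of transverse states. It shows that over $\ZZ[\frac12]$ they are self-dual at every primitive momentum, and that at $d$ times a primitive momentum they differ from their duals by a factor of at most $d$. Theorem \ref{lifting} lifts every even state of primitive momentum, whatever its norm, to a formal curve at every odd prime. Theorem \ref{main} constructs the formal supergroup over $\ZZ$. Its Lie superalgebra agrees with the lattice of physical states at the primitive roots once $2$ is inverted. At the prime $2$ we use a rescaled lattice and make no claim of self-duality.

The method is a change of signature. In $\II_{5,5}$ there are enough mutually orthogonal null vectors for the even massless vertex operators to generate all transverse states over $\ZZ[\frac12]$. These operators are made of supercommuting fields, so they are easy to exponentiate. The lattices $\II_{5,5}$ and $\II_{9,1}$ become isometric over $\ZZ_p$. This does not identify their vertex algebras, but it does carry a curve supported on the multiples of one root to another such curve, and integrality survives by $p$-adic continuity.

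\subsection*{Conventions}
We put $R=\ZZ[\frac12]$. The letter $\Bbbk$ stands for a subring of $\QQ$ containing $R$, or for $\ZZ_p$ with $p$ odd. We write $X_p=X\otimes_\ZZ\ZZ_p$ for the completion of a module $X$. For a lattice vector $\alpha$ we put $\alpha^2=(\alpha,\alpha)$ and call $\alpha$ \emph{null} if $\alpha^2=0$. If $\alpha\neq0$, then $d(\alpha)$ is the largest integer dividing $\alpha$. The superscripts $0$ and $1$ refer to the Neveu-Schwarz and Ramond sectors, and Greek subscripts to momenta.

\section{The Fock spaces of the superstring}

Let $\Gamma$ be one of the lattices $\II_{9,1}=E_8\oplus\II_{1,1}$ and $\II_{5,5}=\II_{4,4}\oplus\II_{1,1}$. The bosonic oscillators satisfy $[a(m),b(n)]=m(a,b)\delta_{m+n,0}$ for $a,b\in\Gamma$. Let $B(\Gamma)$ be the $R$-algebra generated by the coefficients of the series
\[
E_h(z)=\exp\sum_{n>0}h(-n)\frac{z^n}{n},\qquad h\in\Gamma,
\]
and let $V_\Gamma=\bigoplus_{\alpha\in\Gamma}B(\Gamma)e^\alpha$, where the $e^\alpha$ form the usual basis of the twisted group algebra. This is the standard form over $R$ of the lattice vertex algebra. Its invariant bilinear form is symmetric, makes $h(n)$ adjoint to $-h(-n)$, and pairs the pieces of equal weight and opposite momenta perfectly \cite{Bor86,DG}.

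We have $E_{ah}=E_h^a$, and $\Bbbk$ is closed under binomial coefficients. Hence $B(\Gamma)\otimes\Bbbk$ depends only on $\Gamma\otimes\Bbbk$, and we may write $B(K)$ for any free $\Bbbk$-module $K$ of finite rank.

\begin{lemma}\label{bosons}
\begin{enumerate}
\item For $h\in\Gamma$ and $j\in\ZZ$, the coefficients of $\exp\sum_{n>0}h(jn)t^n/n$ preserve $V_\Gamma$.
\item Let $Q$ be a nondegenerate even lattice generated by a set $\Delta=-\Delta$, and let $\lambda$ lie in its dual lattice. The smallest $R$-module which contains $e^\lambda$ and is stable under the modes of the $e^\rho$, $\rho\in\Delta$, is $\bigoplus_{\nu\in\lambda+Q}B(Q)e^\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j=0$ the series is $(1-t)^{-h(0)}$. For $j<0$ and $t=z^{-j}$ it is $\prod_{\zeta^j=1}E_h(\zeta z)$. The case $j>0$ follows by taking adjoints.

(2) We have
\[
Y(e^{\rho_1},z_1)\cdots Y(e^{\rho_m},z_m)e^\lambda
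=\pm\prod_i z_i^{(\rho_i,\lambda)}\prod_{i<j}(z_i-z_j)^{(\rho_i,\rho_j)}\prod_iE_{\rho_i}(z_i)\,e^{\lambda+\sum\rho_i}.
\]
The scalar prefactor and its inverse have integral expansions, so it may be removed without changing the span of the coefficients. The momentum can be adjusted at will by adding vectors $\rho_i$ for which one takes the constant term of $E_{\rho_i}$.
\end{proof}

The fermionic oscillators satisfy $\psi^a_r\psi^b_s+\psi^b_s\psi^a_r=(a,b)\delta_{r+s,0}$, with $r,s\in\ZZ+\frac12$ in the Neveu-Schwarz sector and $r,s\in\ZZ$ in the Ramond sector. The zero modes generate the Clifford algebra of $\Gamma$. It is an Azumaya algebra over $\ZZ$, hence equals $\End(S)$ for a lattice $S=S^+\oplus S^-$ of rank $16+16$. There is a unimodular form on $S$ for which the $\psi^h_0$ are self-adjoint. In rank $10$ this form is symmetric and pairs $S^+$ with $S^-$ \cite{Che}. Either summand may be taken as $S^+$.

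\begin{definition}[Fock spaces $W^0$ and $W^1$]
Let $F^0$ be the exterior algebra over $R$ on the $\psi^h_{-r}$ with $r=\frac12,\frac32,\dots$. Let $F^1$ be the exterior algebra over $R$ on the $\psi^h_{-r}$ with $r=1,2,\dots$, tensored with $S$. Give them the forms for which $\psi^h_r$ is adjoint to $\psi^h_{-r}$, and put
\[
W^i=V_\Gamma\otimes F^i,\qquad W=W^0\oplus W^1,
\]
with the product forms $(\,,)$. The \emph{chirality} on $W^1$ extends the grading of $S$ and is reversed by each $\psi^h_r$.
\end{definition}

The space $W^0$ is a vertex superalgebra over $R$, and $W^1$ is a twisted module over it. The twisted vertex operators are defined over $R$ because the binomial coefficients of $\frac12$ lie in $R$. In a state of $W^0$ we abbreviate $\psi^h_{-1/2}$ to $\psi^h$. For dual bases $h_j,h^j$ of $\Gamma$, the operators $G_r=\sum_{j,n}h_j(n)\psi^{h^j}_{r-n}$ generate the Neveu-Schwarz or Ramond algebra of central charge $15$. The adjoint of $G_r$ is $-G_{-r}$, and on $W^1$ we have
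\begin{equation}\label{dirac}
G_0\psi^h_0+\psi^h_0G_0=h(0),\qquad G_0^2=L_0-\tfrac58.
\end{equation}

\section{Physical states}

\begin{definition}[physical states $P^i_\alpha$]
A vector is \emph{primary} if it is killed by $L_n$ and $G_r$ for all $n,r>0$. Let $P^0_\alpha\subset W^0_\alpha$ consist of the primary vectors of weight $\frac12$. For $\alpha\ne0$, let $P^1_\alpha\subset W^1_\alpha$ consist of the primary vectors of positive chirality killed by $G_0$. Put $P^1_0=0$.
\end{definition}

We write $\langle\,,\rangle$ for the restriction of $(\,,)$ to $P^0$. For $s\in P^1_\alpha$ and $t\in P^1_{-\alpha}$ we put
\[
\langle s,t\rangle=(s',t),\qquad\text{where } s'\in W^1_\alpha\otimes\QQ \text{ and } G_0s'=s.
\]
By \eqref{dirac}, a vector $w$ of momentum $\alpha$ killed by $G_0$ satisfies $(h,\alpha)w=G_0\psi_0^hw$. This shows that $s'$ exists, that $(s',t)$ does not depend on its choice, and that
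\begin{equation}\label{Rform}
(h,\alpha)\langle s,t\rangle=(\psi^h_0s,t)\qquad\text{for all } h.
\end{equation}
In particular, $\langle\,,\rangle$ is skew-symmetric on $P^1$, and $d(\alpha)\langle s,t\rangle\in R$.

\begin{definition}[lattices of physical states $\fm^i_\alpha$]
Let $\fm^i=\bigoplus_\alpha\fm^i_\alpha$ be the quotient of $P^i$ by the radical of $\langle\,,\rangle$. Put $\fm=\fm^0\oplus\fm^1$ and $\fg=\fm\otimes\QQ$.
\end{definition}

Each $\fm^i_\alpha$ is a free $R$-module of finite rank. We identify $\fm_0$ with $\Gamma\otimes R$ by $\psi^h\mapsto h$. The other ranks are given by the classical no-ghost theorem.

\begin{theorem}[\cite{GT,CG}, see also \cite{LZ}]\label{classical}
For $\alpha\neq0$ and $i=0,1$, the space $\fg^i_\alpha$ has dimension $c(-\alpha^2/2)$, with $c$ as in \eqref{mult}.
\end{theorem}

This statement depends only on the orbit of $\alpha$ under the complex orthogonal group, so it holds in either signature.

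\begin{definition}[operators $A(u)$]
For $u\in P^0$, let $A(u)=\Res_z Y(G_{-1/2}u,z)$, acting on $W$.
\end{definition}

\begin{lemma}\label{zeromodes}
The operator $A(u)$ preserves $P^0$ and $P^1$ and is skew for $\langle\,,\rangle$. Moreover, $[A(u),A(v)]=A(A(u)v)$.
\end{lemma}

\begin{proof}
We have $[G_r,Y(G_{-1/2}u,z)]=\partial_z\big(z^{r+1/2}Y(u,z)\big)$, so $A(u)$ commutes with all $G_r$ and $L_n$. The last assertion now follows from the commutator formula for zero modes.

Since $\Gamma$ is even, $G_{-1/2}u$ lies in the even part of $W^0$, so $A(u)$ preserves chirality. The forms $(\,,)$ are invariant under this even part, because rationally it is generated by $V_\Gamma$ and the currents $\psi^a\psi^b$. As $G_{-1/2}u$ has weight $1$ and is killed by $L_1$, the operator $A(u)$ is skew for $(\,,)$. It commutes with $G_0$, hence is skew for $\langle\,,\rangle$.

Finally, suppose that $s\in P^1$ and $A(u)s$ has momentum $0$. Write $s=G_0s'$ with $s'$ of weight $\frac58$. Then $A(u)s'\in S\otimes\QQ$, which is killed by $G_0$. Thus $A(u)s=0$.
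\end{proof}

The basic examples are the massless states. If $\kappa$ is null and $(\eps,\kappa)=0$, then $\psi^\eps e^\kappa\in P^0_\kappa$ and
\begin{equation}\label{massless}
G_{-1/2}\,\psi^\eps e^\kappa=J(\eps,\kappa):=\big(\eps(-1)+\psi^\kappa\psi^\eps\big)e^\kappa.
\end{equation}

\section{The fake monster superalgebra}

In this section $\Gamma=\II_{9,1}$. A \emph{root} is a nonzero vector of norm at most $0$. The roots lie on two sides of the light cone, called positive and negative. Two roots on the same side have negative inner product, unless they are proportional null vectors.

\begin{theorem}[Scheithauer \cite{Sch}]\label{scheithauer}
The space $\fg\otimes\CC$ is a $\Gamma$-graded Lie superalgebra, with even part $\fg^0\otimes\CC$ and odd part $\fg^1\otimes\CC$, such that:
\begin{enumerate}
\item $[u,v]=A(u)v$ for even $u$;
\item there is a nondegenerate, even, invariant, supersymmetric form extending the form on $\Gamma$;
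\item the algebra is generated by $\Gamma\otimes\CC$ and the root spaces of the null roots, and $[\fg_\kappa,\fg_{-\kappa'}]=0$ for distinct positive null roots $\kappa,\kappa'$.
\end{enumerate}
\end{theorem}

Part (3) expresses the fact that the simple roots are the positive null roots, each of multiplicity $8|8$. In \cite{Sch} the algebra is defined by BRST cohomology in the pictures $-1$ and $-\frac12$. We have stated the result through the standard identification of this cohomology with physical states modulo null states, given in the usual ghost notation by $u\mapsto ce^{-\phi}u$ and $s\mapsto ce^{-\phi/2}s$; see \cite{LZ} and \cite[Appendix B]{Wit}. Picture changing followed by $b_{-1}$ takes $ce^{-\phi}u$ to $G_{-1/2}u$, up to normalization \cite{FMS}, and this turns the bracket of \cite{Sch} into (1).

\begin{prop}\label{rational}
After the bracket of two odd elements is rescaled by a constant, the form in Theorem \ref{scheithauer} is $\langle\,,\rangle$. In particular, $\fg$ is a Lie superalgebra over $\QQ$, we have $[\fm^0,\fm]\subset\fm$, and
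\begin{equation}\label{cartan}
[v,w]=\langle v,w\rangle\,\alpha\qquad\text{for } v\in\fg_\alpha,\ w\in\fg_{-\alpha}.
\end{equation}
\end{prop}

\begin{proof}
Any invariant form extending the form on $\Gamma$ satisfies \eqref{cartan}. Hence the two forms agree on the even part. On the odd part they differ by an automorphism $\tau$ of degree $0$ commuting with $\fg^0$.

Let $\kappa$ be a null root and $\xi$ an eigenvector of $\tau$ of degree $\kappa$. Choose an odd $\xi'$ of degree $-\kappa$ with $[\xi,\xi']=\kappa$. If $\beta$ is a root with $(\beta+\kappa)^2>0$ and $t\in\fg^1_\beta$, then $[\xi,t]=0$ and $(\kappa,\beta)>0$. The Jacobi identity gives
\begin{equation}\label{clifford}
(\kappa,\beta)\,t=[\xi,[\xi',t]].
\end{equation}
So $\tau$ acts on $\fg^1_\beta$ by the eigenvalue of $\xi$. Any two roots on one side satisfy the hypothesis for a common $\kappa$ on the other side. Therefore $\tau$ is a scalar on each side, and the two scalars are equal. Rescaling makes $\tau=1$. The odd bracket is then rational, since $\langle u,[s,t]\rangle=\langle A(u)s,t\rangle$.
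\end{proof}

We will need a supply of null vectors.

\begin{lemma}\label{nulls}
The primitive null vectors span $\Gamma$. If $p$ is a prime and $\beta\in\Gamma\setminus p\Gamma$, then there are infinitely many pairwise non-proportional null vectors $\nu$ with $p\nmid(\beta,\nu)$.
\end{lemma}

\begin{proof}
Let $\gamma,\gamma'$ be a null basis of $\II_{1,1}$ with $(\gamma,\gamma')=1$. The vectors $\nu(v)=v+\gamma'-\frac12v^2\gamma$, for $v\in E_8$, are primitive, null, and pairwise non-proportional. They span $\Gamma$, because $\nu(v+w)-\nu(v)-\nu(w)+\nu(0)=-(v,w)\gamma$. It remains to note that $\nu(v+pw)\equiv\nu(v)$ modulo $p$.
\end{proof}

\section{Actions on the transverse space}\label{transverse section}

Let $\Gamma$ again have either signature. Choose null vectors $\gamma,\gamma'\in\Gamma\otimes\Bbbk$ with $(\gamma,\gamma')=1$, and let $K$ be their orthogonal complement. Let $S_K$ be the kernel of $\psi_0^{\gamma'}$ on $S\otimes\Bbbk$. Then $S\otimes\Bbbk=S_K\oplus\psi_0^\gamma S_K$. Both summands are isotropic, so they are dual to each other.

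\begin{definition}[transverse space $T^i_\alpha$]
Let $(\alpha,\gamma)=\pm1$. A vector of $W^i_\alpha\otimes\Bbbk$ is \emph{transverse} if it lies in the module generated from $e^\alpha$, respectively $e^\alpha\otimes S_K$, by $B(K)$ and the $\psi^h_{-r}$ with $h\in K$. Let $T^0_\alpha$ consist of the transverse vectors of weight $\frac12$, and $T^1_\alpha$ of those of weight $\frac58$ and positive chirality.
\end{definition}

Pair $T^0_\alpha$ with $T^0_{-\alpha}$ by $(u,v)$, and $T^1_\alpha$ with $T^1_{-\alpha}$ by $(\alpha,\gamma)(\psi_0^\gamma s,t)$. We denote these pairings by $\langle\,,\rangle$ as well. They are perfect, as $K$ is unimodular. Both modules have rank $c(-\alpha^2/2)$; for $T^0_\alpha$ this is Jacobi's abstruse identity.

Let $M^i_\alpha\subset W^i_\alpha\otimes\Bbbk$ be the common kernel of the $\gamma(n)$ and $\psi^\gamma_r$ with $n,r>0$. Over the fraction field, it is freely generated from the transverse vectors by the supercommuting operators
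\begin{equation}\label{longitudinal}
\gamma(-n)\quad(n>0),\qquad \psi^\gamma_{-r}\quad(r\ge0).
\end{equation}
Let $\pi$ be the projection onto the transverse vectors which sets these operators to zero. It sends $E_\gamma(z)$ to $1$, so it is defined over $\Bbbk$. The adjoints of the operators \eqref{longitudinal} other than $\psi^\gamma_0$ kill $M^i_{\pm\alpha}$, and $(\psi_0^\gamma)^2=0$. Together with \eqref{Rform}, this gives
\begin{equation}\label{isometry}
\langle v,w\rangle=\langle\pi v,\pi w\rangle\qquad\text{for physical } v\in M^i_\alpha,\ w\in M^i_{-\alpha}.
\end{equation}

For the rest of this section we take $\Gamma=\II_{5,5}$ and $\Bbbk=R$, with $\gamma,\gamma'$ the null basis of $\II_{1,1}$ and $K=\II_{4,4}$.

\begin{definition}[generated states $D^i$]\label{generated}
Let $D^i\subset P^i$ be the smallest $R$-module which contains $T^i_{\gamma'}$ and $T^i_{-\gamma'}$ and is stable under the operators
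\begin{equation}\label{ddf}
A(\psi^\eps e^{\mu+n\gamma}),\qquad n\in\ZZ,\quad \eps,\mu\in\II_{4,4},\quad \eps^2=\mu^2=(\eps,\mu)=0.
\end{equation}
\end{definition}

The initial vectors are indeed physical: they are the $\psi^he^{\pm\gamma'}$ with $h\in K$, and the ground states of positive chirality killed by $\psi_0^{\gamma'}$. For $\mu=0$, the operators \eqref{ddf} are the superstring version of those of Del Giudice, Di Vecchia and Fubini \cite{DDF}. For $\mu\neq0$ they are the vertex operators of the light-cone gauge, which in Lorentzian signature require complex momenta \cite{GSW}.

\begin{prop}\label{generation}
If $(\alpha,\gamma)=\pm1$, then $D^i_\alpha\subset M^i_\alpha$ and $\pi(D^i_\alpha)=T^i_\alpha$.
\end{prop}

\begin{proof}
Fix $\eta=\pm1$, and let $T$ and $M$ be the sums of the $T^i_\alpha$ and of the $M^i_\alpha$ over all $\alpha$ with $(\alpha,\gamma)=\eta$. Write $e^\alpha=e^\mu(e^\gamma)^ne^{\eta\gamma'}$. Since $\alpha^2/2=\mu^2/2+n\eta$, the condition on the weight determines $n$ from the transverse data. Dropping $(e^\gamma)^ne^{\eta\gamma'}$ therefore identifies $T$ with $V_K\otimes F$. Here $F$ is the odd part of the Neveu-Schwarz Fock space of $K$ if $i=0$, and one chiral half of its Ramond Fock space if $i=1$.

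By \eqref{massless},
\[
J(\eps,\mu+n\gamma)=J(\eps,\mu)\,e^{n\gamma}+n\,\psi^\gamma\psi^\eps e^{\mu+n\gamma}.
\]
On $M$ the field $Y(e^{n\gamma},z)$ acts as $(e^\gamma)^nz^{n\eta}E_{n\gamma}(z)$, and each mode of $\psi^\gamma(z)$ is zero or one of the operators \eqref{longitudinal}. Hence \eqref{ddf} preserves $M$, and $\pi$ intertwines it with $\Res_z z^{n\eta}Y(J(\eps,\mu),z)$. It follows that $N=\pi(D^i\cap M)$ is stable under all modes of all the $J(\eps,\mu)$.

The even transverse Neveu-Schwarz states all of whose modes preserve $N$ form a vertex subalgebra $C$ over $R$, by the associativity formula. Let $a_j,b_j$, $1\le j\le4$, be a null basis of $K$ with $(a_j,b_j)=1$ and all other products zero. The vectors $J(\eps,0)=\eps(-1)$ show that $h(-1)\in C$ for all $h\in K$. Now let $\mu$ and $\eps$ be, up to sign, basis vectors with different indices. Then
\[
h(1)J(\eps,\mu)=(h,\eps)e^\mu,\qquad
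(e^{-\mu})_{(-1)}\big(J(\eps,\mu)-\eps(-1)e^\mu\big)=\pm\psi^\mu\psi^\eps.
\]
So $C$ contains all these $e^\mu$ and $\psi^\mu\psi^\eps$.

The boson-fermion correspondence takes fermionic monomials to Schur polynomials \cite[\S14.10]{Kac}, so it is defined over $\ZZ$. It identifies $F$ with $\bigoplus_{\nu\in\lambda+D_4}B(\ZZ^4)e^\nu$ for a vector $\lambda$ of norm $1$ in the dual of the root lattice $D_4$. It identifies the $\psi^\mu\psi^\eps$ with the $\pm e^\rho$, where $\rho$ runs over the roots of $D_4$. Since $2\ZZ^4\subset D_4$ and $2$ is invertible, $B(\ZZ^4)=B(D_4)$. The module $N$ contains the ground state $1\otimes e^\lambda$. Applying Lemma \ref{bosons}(2) to $D_4$ and then to $K$, we get $N=T$.
\end{proof}

\begin{cor}\label{split}
If $(\alpha,\gamma)=\pm1$, then $D^i_\alpha\to\fm^i_\alpha$ is surjective. The two maps from $P^i_\alpha\cap M^i_\alpha$ to $\fm^i_\alpha$ and to $T^i_\alpha$ are surjective and have the same kernel.
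\end{cor}

\begin{proof}
Lift dual bases of $T^i_{\pm\alpha}$ to $D^i_{\pm\alpha}$. By \eqref{isometry}, the images of the lifts in $\fm^i_{\pm\alpha}$ are dual families, and by Theorem \ref{classical} they are bases over $\QQ$. The pairing on $\fm^i_\alpha\times\fm^i_{-\alpha}$ takes values in $R$, so they are bases over $R$. By \eqref{isometry} again, a vector of $P^i_\alpha\cap M^i_\alpha$ has the same coordinates in $\fm^i_\alpha$ as in $T^i_\alpha$.
\end{proof}

\section{Duality on the root spaces}\label{duality section}

From now on $\Gamma=\II_{9,1}$ unless we say otherwise, and a tilde marks the objects attached to $\tilde\Gamma=\II_{5,5}$.

Let $\alpha\in\Gamma$, and let $\nu\in\Gamma$ be a null vector with $m=(\alpha,\nu)\ne0$. Over $\Bbbk=\ZZ[1/2m]$, put
\[
\gamma=\nu/m,\qquad\gamma'=\alpha-\tfrac12\alpha^2\gamma.
\]
These are null vectors with $(\gamma,\gamma')=1$, and their complement is $K\cong E_8\otimes\Bbbk$. Let $p\nmid2m$. Unimodular forms over $\ZZ_p$ are classified by rank and determinant, so $K_p\cong\II_{4,4}\otimes\ZZ_p$. We obtain an isometry
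\begin{equation}\label{phi}
\varphi\colon\tilde\Gamma_p\to\Gamma_p,\qquad \tilde\gamma\mapsto\gamma,\quad\tilde\gamma'\mapsto\gamma',\quad
\tilde\alpha:=\tilde\gamma'+\tfrac12\alpha^2\tilde\gamma\mapsto\alpha.
\end{equation}

The Clifford algebras are matrix algebras, so $\varphi$ is covered by an isomorphism $\tilde S_p\to S_p$, which preserves the forms up to a unit. We label the halves of $\tilde S$ so that it preserves chirality. Thus $\varphi$ identifies the oscillator modules $(B(\tilde\Gamma)\otimes\tilde F^i)_p$ and $(B(\Gamma)\otimes F^i)_p$. Sending $(e^{\tilde\alpha})^n$ to $(e^\alpha)^n$, we get isomorphisms
\[
\varphi\colon(\tilde W_{n\tilde\alpha})_p\to(W_{n\alpha})_p,\qquad n\in\ZZ.
\]
They commute with all $G_r$ and $L_j$, and they preserve the pairings up to units.

We write $\fm_\alpha^\vee\subset\fg_\alpha$ for the $R$-lattice dual to $\fm_{-\alpha}$.

\begin{theorem}[integral no-ghost theorem]\label{noghost}
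Let $\alpha\in\II_{9,1}$ be a root, and let $d=d(\alpha)$.
\begin{enumerate}
\item If $\nu$ is a null vector with $m=(\alpha,\nu)\neq0$, then $\pi$ induces isomorphisms
\[
\fm^i_{\pm\alpha}\otimes\ZZ[1/2m]\cong T^i_{\pm\alpha},\qquad i=0,1,
\]
onto the transverse spaces built on $E_8\otimes\ZZ[1/2m]$, and these preserve the pairings.
\item We have $d\,\fm_\alpha^\vee\subset\fm_\alpha\subset d^{-1}\fm_\alpha^\vee$. In particular, if $\alpha$ is primitive, then the pairing of $\fm_\alpha$ with $\fm_{-\alpha}$ is perfect over $\ZZ[\frac12]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Consider the two maps from the physical vectors of $M^i_{\pm\alpha}$ to $\fm^i_{\pm\alpha}\otimes\Bbbk$ and to $T^i_{\pm\alpha}$. We must show that they are surjective and have the same kernel. This can be checked after tensoring with $\ZZ_p$ for each $p\nmid2m$, where $\varphi$ reduces it to Corollary \ref{split}. The pairings agree by \eqref{isometry}.

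(2) The second inclusion is clear for $\fm^0$ and follows from \eqref{Rform} for $\fm^1$. We check the first at each odd prime $p$. By (1) and Lemma \ref{nulls},
\begin{equation}\label{gooddual}
(\fm_\beta^\vee)_p=(\fm_\beta)_p\qquad\text{for all }\beta\notin p\Gamma.
\end{equation}
So we may assume $\alpha\in p\Gamma$. Let $\kappa$ be a primitive null vector, and choose $a\in(\fm^0_\kappa)_p$ and $b\in(\fm^0_{-\kappa})_p$ with $\langle a,b\rangle=1$. By \eqref{cartan}, every $v$ of degree $\alpha$ satisfies
\begin{equation}\label{heisenberg}
(\kappa,\alpha)\,v=[a,[b,v]]-[b,[a,v]].
\end{equation}
If $v\in(\fm^\vee_\alpha)_p$, then $[a,v]$ and $[b,v]$ lie in $\fm^\vee_p$ by invariance of the form. Their degrees are not in $p\Gamma$, so they lie in $\fm_p$. Thus $(\kappa,\alpha)v\in\fm_p$. The vectors $\kappa$ span $\Gamma$, whence $dv\in\fm_p$.
\end{proof}

\begin{rem}
Self-duality does fail at imprimitive roots. If $\kappa$ is primitive and null, then $\fm^1_{d\kappa}$ is the kernel of $\psi_0^\kappa$ on $S^+\otimes R$ for every $d$, while by \eqref{Rform} the pairing is divided by $d$. So the dual lattice is exactly $d\,\fm^1_{d\kappa}$.
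\end{rem}

\section{Formal supergroups}

Here the ground ring is a principal ideal domain of characteristic $0$.

\begin{definition}[smooth Hopf superalgebra]
A \emph{structural basis} of a coalgebra is a basis $Z_{\mathbf n}$, indexed by the finitely supported functions $\mathbf n$ from some set to $\ZZ_{\ge0}$, such that
\[
\Delta Z_{\mathbf n}=\sum_{\mathbf n'+\mathbf n''=\mathbf n}Z_{\mathbf n'}\otimes Z_{\mathbf n''}.
\]
A Hopf superalgebra is \emph{smooth} if, as a coalgebra, it is the tensor product of the exterior coalgebra on a free odd module and an even coalgebra with a structural basis.
\end{definition}

Let $\UU$ be smooth, and let $s_j$ be a basis of the odd module. For a supercommutative algebra $C$, the even group-like elements of $\UU\otimes C$ are the elements
\begin{equation}\label{points}
\prod_j(1+\theta_js_j)\cdot\sum_{\mathbf n}t^{\mathbf n}Z_{\mathbf n},
\end{equation}
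where the $\theta_j\in C$ are odd, the $t_i\in C$ are even and nilpotent, and almost all of them vanish. They form a group. This functor of points is the \emph{smooth formal supergroup} attached to $\UU$. Its Lie superalgebra consists of the primitive elements of $\UU$, and its multiplication in the coordinates $(t\,|\,\theta)$ is a formal supergroup law over the ground ring.

A \emph{curve} in a purely even bialgebra $H$ is a group-like series $1+a_1x+a_2x^2+\cdots$ in $H[\![x]\!]$. If $H$ is graded, the curve is \emph{homogeneous of degree $\alpha$} when $a_n$ has degree $n\alpha$. We use the same terms for series modulo $x^n$.

\begin{theorem}[{Borcherds \cite[Theorem 2.15]{Bor99}}]\label{borcherds}
Let $H$ be a torsion-free bialgebra over a principal ideal domain whose primitive elements form a free module. If $H$ is generated as an algebra by the coefficients of a set of curves, then $H$ is a Hopf algebra with a structural basis.
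\end{theorem}

\begin{lemma}\label{extension}
In a graded Hopf algebra with a structural basis, a homogeneous curve modulo $x^n$ extends to a homogeneous curve modulo $x^{n+1}$.
\end{lemma}

\begin{proof}
Write the curve in the form \eqref{points}, with coordinates $t_i$ divisible by $x$, and lift the $t_i$ modulo $x^{n+1}$. This gives an extension. Its last coefficient may be replaced by its component of degree $n\alpha$, because the coproduct is graded.
\end{proof}

\section{Liftings of physical states}

In the next definition and the two lemmas after it, $\Gamma$ may have either signature.

\begin{definition}[liftable state]
A state $u\in P^0_\alpha\otimes\Bbbk$ is \emph{liftable over $\Bbbk$} if there are $u_n\in P^0_{n\alpha}\otimes\Bbbk\otimes\QQ$ with $u_1=u$ such that all coefficients of
\begin{equation}\label{curve}
g(x)=\exp\sum_{n\ge1}x^nA(u_n)
\end{equation}
preserve $W\otimes\Bbbk$. We call $(u_n)$ a \emph{lifting} of $u$.
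\end{definition}

The following is a graded form of \cite[Lemma 2.5 and Theorem 2.14]{Bor99}.

\begin{lemma}\label{closed}
The liftable states of a given momentum form a $\Bbbk$-module. If $u$ and $v$ are liftable, then so is $A(u)v$.
\end{lemma}

\begin{proof}
For scalar multiples, rescale $x$. For sums, multiply the series \eqref{curve} and use the Baker-Campbell-Hausdorff formula with Lemma \ref{zeromodes}.

Let $H$ be the free associative ring on generators $a_n$ of degree $(n,0)$ and $b_n$ of degree $(0,n)$, for $n\ge1$. Give it the coproduct for which $a(x)=1+\sum a_nx^n$ and $b(x)=1+\sum b_nx^n$ are curves. By Theorem \ref{borcherds} and Lemma \ref{extension}, $H$ has a homogeneous curve $q(x)=1+[a_1,b_1]x+\cdots$ of degree $(1,1)$. Now $H\otimes\QQ$ is the enveloping algebra of the free Lie algebra on the coefficients of $\log a(x)$ and $\log b(x)$. The coefficients of $\log q(x)$ are primitive, so they lie in this Lie algebra. Substitute the series \eqref{curve} of $u$ and $v$ for $a(x)$ and $b(x)$. By Lemma \ref{zeromodes}, $q(x)$ becomes the series \eqref{curve} of a lifting of $A(u)v$.
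\end{proof}

Next we lift massless states. Borcherds lifted the bosonic states of norm $0$ in \cite[\S3]{Bor99}. We need only null polarizations, for which it is enough to factor a Laurent series as in the theory of the Contou-Carr\`ere symbol \cite{CC}.

\begin{lemma}\label{nulllift}
If $\eps,\kappa\in\Gamma$ and $\eps^2=\kappa^2=(\eps,\kappa)=0$, then $\psi^\eps e^\kappa$ is liftable over $R$.
\end{lemma}

\begin{proof}
Take $u_n=\frac1n\psi^\eps(e^\kappa)^n$, and put $f(z)=Y(e^\kappa,z)$ and $\eps(z)=\sum_j\eps(j)z^{-j-1}$. All modes of the four fields $f(z)$, $\eps(z)$, $\psi^\kappa(z)$, $\psi^\eps(z)$ supercommute, and $Y((e^\kappa)^n,z)=f(z)^n$. By \eqref{massless},
\begin{equation}\label{exponent}
\sum_nx^nA(u_n)=-\Res_z\eps(z)\log\big(1-xf(z)\big)+\Res_z\psi^\kappa(z)\psi^\eps(z)\frac{xf(z)}{1-xf(z)}.
\end{equation}
The two terms commute, so we may exponentiate them separately.

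Fix a homogeneous $w\in W$ and work modulo $x^N$. Let $X$ be the $\QQ$-vector space generated from $w$ by the modes of the four fields. A mode which kills $w$ kills $X$. So on $X$ each field is a series with only finitely many negative powers of $z$. Let $C$ be the commutative ring of operators on $X$ generated by the modes of $f$. It preserves $X\cap W$. Correcting one power of $x$ at a time, we find a factorization
\[
1-xf(z)=\prod_{j\in\ZZ}(1-y_jz^j),\qquad y_j\in xC[x]/(x^N),\quad y_j=0\text{ for } j\ll0.
\]
The exponential of the first term of \eqref{exponent} is then
\[
\prod_j\exp\sum_{n>0}\eps(jn)\frac{y_j^n}{n}.
\]
This is a finite product on $X$, and its coefficients preserve $X\cap W$ by Lemma \ref{bosons}(1).

On $X$, the second term of \eqref{exponent} is a finite sum of operators $y\,\psi^\kappa_r\psi^\eps_s$ with $y\in xC[x]/(x^N)$. These commute and have square zero. Its exponential is the product of the $1+y\,\psi^\kappa_r\psi^\eps_s$, which is also integral. Hence all coefficients of $g(x)w$ lie in $W$.
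\end{proof}

We can now reach the roots of negative norm in Lorentzian signature.

\begin{theorem}\label{lifting}
Let $\Gamma=\II_{9,1}$, let $p$ be an odd prime, and let $\alpha\in\Gamma\setminus p\Gamma$. Every element of $(\fm^0_\alpha)_p$ is represented by a state which is liftable over $\ZZ_p$.
\end{theorem}

\begin{proof}
By Lemma \ref{nulls}, there is an isometry $\varphi$ as in \eqref{phi}. By Corollary \ref{split}, the image of $\varphi(\tilde D^0_{\tilde\alpha})$ spans $(\fm^0_\alpha)_p$. The lattice $\II_{4,4}$ is spanned by null vectors, so Definition \ref{generated} and Lemmas \ref{closed} and \ref{nulllift} show that each $u\in\tilde D^0_{\tilde\alpha}$ has a lifting $(u_n)$ over $R$. It suffices to prove that $(\varphi(u_n))$ is a lifting over $\ZZ_p$. These states are physical, and only the integrality needs to be checked.

Let $\tilde g_j$ and $g_j$ be the coefficients of $x^j$ in the series \eqref{curve} formed from $(u_n)$ and from $(\varphi(u_n))$. Fix an oscillator vector $v\in B(\tilde\Gamma)\otimes\tilde F^i$ and an integer $\ell$. Consider the momenta $\beta\in\tilde\Gamma$ with $(\tilde\alpha,\beta)=\ell$.

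Apart from left multiplication by $(e^{\tilde\alpha})^n$, the action of $Y(G_{-1/2}u_n,z)$ in momentum $\beta+k\tilde\alpha$ involves $\beta$ in only two ways. One is the power $z^{n(\ell+k\alpha^2)}$, which we have fixed. The other is through the zero modes $h(0)$, on which the dependence is polynomial. Therefore
\[
\tilde g_j(v\,e^\beta)=Q(\beta)\,(e^{\tilde\alpha})^je^\beta,
\]
where $Q$ is a polynomial map with values in a finite-dimensional subspace of $B(\tilde\Gamma)\otimes\tilde F^i\otimes\QQ$. By assumption, $Q(\beta)$ is integral for all $\beta\in\ell\tilde\gamma+\tilde\alpha^\perp$, where $\tilde\alpha^\perp$ is taken in $\tilde\Gamma$. This set is dense in the hyperplane
\[
\{\beta\in\tilde\Gamma_p\mid(\tilde\alpha,\beta)=\ell\}.
\]
By continuity, $Q$ takes values in $(B(\tilde\Gamma)\otimes\tilde F^i)_p$ on the whole hyperplane.

Now let $\delta\in\Gamma$, and take $\ell=(\alpha,\delta)$. The formula for the vertex operators is expressed in oscillators and inner products, which $\varphi$ preserves. Hence the same polynomial computes $g_j$:
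\[
g_j\big(\varphi(v)\,e^\delta\big)=\varphi\big(Q(\varphi^{-1}\delta)\big)\,(e^\alpha)^je^\delta.
\]
The right-hand side lies in $W_p$, and the vectors $\varphi(v)e^\delta$ span $W_p$.
\end{proof}

\section{The local Hopf algebras}

We construct the formal supergroup one prime at a time. The even part comes from Theorem \ref{lifting}. What remains is to check that it absorbs the brackets of odd states, including those whose momentum is divisible by the prime.

Let $p$ be an odd prime. We call a vector of $\Gamma$ \emph{good} if it is not in $p\Gamma$. Until the end of Proposition \ref{oddbracket}, the modules $\fm$ and $\fg$ are tensored with $\ZZ_p$, and we omit the subscript $p$.

\begin{definition}[the Hopf algebra $H$ and the lattice $\fl$]
Let $H\subset U(\fg^0)$ be the $\ZZ_p$-algebra generated by the coefficients of the curves $\exp\sum_nx^n\bar u_n$. Here $(u_n)$ runs over all liftings over $\ZZ_p$, and $\bar u_n$ is the class of $u_n$ in $\fg^0$. Put
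\[
\fl^0=H\cap\fg^0,\qquad \fl^1=H\cdot\bigoplus_{\alpha\text{ good}}\fm^1_\alpha,\qquad\fl=\fl^0\oplus\fl^1,
\]
where the dot denotes the adjoint action.
\end{definition}

\begin{prop}\label{local}
The algebra $H$ is a $\Gamma$-graded Hopf algebra with a structural basis, and it preserves $\fm$ and $\fl$. We have $\fl_0=\fm_0$, and for every root $\alpha$,
\begin{equation}\label{bounds}
d(\alpha)\,\fm_\alpha\subset\fl_\alpha\subset d(\alpha)^{-1}\fm_\alpha.
\end{equation}
\end{prop}

\begin{proof}
The algebra $H$ is generated by the coefficients of homogeneous curves, so it is a graded Hopf subalgebra. Its primitive elements form $\fl^0$, and it preserves $\fl$. The adjoint action of a generating curve is induced by \eqref{curve}, so $H$ preserves $\fm$. In particular, $\fl^1\subset\fm^1$.

If $v\in\fl^0_\alpha$, then $(h,\alpha)v=-[v,h]\in\fm$ for all $h\in\Gamma$, which gives the second inclusion in \eqref{bounds}. An element of $\fl_0$ preserves $\fm_\kappa$ for every null root $\kappa$, so it lies in $\fm_0$ by Lemma \ref{nulls}. Conversely, $\psi^h$ is liftable for $h\in\Gamma$, with $g(x)=(1+x)^{h(0)}$. Thus $\fl^0$ is free, and Theorem \ref{borcherds} applies.

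For good $\alpha$, Theorem \ref{lifting} now gives $\fl_\alpha=\fm_\alpha$. If $\alpha$ is not good and $v\in\fm_\alpha$, then the elements $a$, $b$, $[a,v]$, $[b,v]$ in \eqref{heisenberg} have good degrees. Hence $(\kappa,\alpha)v\in\fl$ for all primitive null $\kappa$, which gives the first inclusion.
\end{proof}

\begin{prop}\label{oddbracket}
We have $[\fl^1,\fl^1]\subset\fl^0$.
\end{prop}

\begin{proof}
For $h\in H$ we have $[h\cdot s,t]=\sum h_{(1)}\cdot[s,\iota(h_{(2)})\cdot t]$, where $\iota$ is the antipode. So it is enough to show that $[s,t]\in\fl^0$ for $s\in\fm^1_\alpha$ and $t\in\fm^1_\beta$, where $\alpha$ and $\beta$ are roots and $\alpha$ is good. Put $\sigma=\alpha+\beta$.

Suppose that $\sigma$ is good. For $u\in\fm^0_{-\sigma}$ we have $\langle[s,t],u\rangle=\langle s,[t,u]\rangle\in\ZZ_p$, by \eqref{gooddual} at $\alpha$. By \eqref{gooddual} at $\sigma$, it follows that $[s,t]\in\fm^0_\sigma=\fl^0_\sigma$. If $\sigma=0$, the claim follows from \eqref{cartan}.

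It remains to treat a root $\sigma\in p\Gamma$, in which case $\beta$ is good. By Lemma \ref{nulls}, choose a null vector $\nu$, not proportional to $\sigma$, such that $(\beta,\nu)$ is positive and prime to $p$. Then $\nu$ and $\beta$ lie on opposite sides. Let $\kappa=n\nu$ with $n$ large and prime to $p$, so that $(\beta+\kappa)^2>0$. The vectors
\[
\kappa,\qquad\sigma-\kappa,\qquad\beta-\kappa,\qquad\alpha+\kappa=\sigma-(\beta-\kappa)
\]
are good, as one sees by pairing the first two with $\beta$ and the last two with $\nu$.

By \eqref{gooddual}, there are $\xi\in\fm^1_\kappa$ and $\xi'\in\fm^1_{-\kappa}$ with $[\xi,\xi']=\kappa$. Equation \eqref{clifford} gives $t=[\xi,a]$ with $a=(\kappa,\beta)^{-1}[\xi',t]$. Therefore
\[
[s,t]=[[s,\xi],a]-[\xi,[s,a]].
\]
By the case of a good sum, $a$ and $[s,\xi]$ lie in $\fm^0\cap\fl^0$. So the first term is in $\fl^0$, and $s'=[s,a]$ lies in $\fm^1_{\sigma-\kappa}$.

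If $\beta$ and $\sigma$ lie on opposite sides, then $\nu$ is on the side of $\sigma$ and $(\sigma,\nu)<0$. For large $n$ we have $(\sigma-\kappa)^2>0$, so $s'=0$ and $[s,t]\in\fl^0$.

If $\beta$ and $\sigma$ lie on the same side, then $\kappa$ and $\sigma$ lie on opposite sides. The case just proved applies to the pair $(s',\xi)$ and shows that the second term is in $\fl^0$ as well.
\end{proof}

We restore the subscript, and write $H_p$ and $\fl_p$ for the objects just constructed. At the prime $2$ we settle for a lattice small enough for the exponential series to be integral.

\begin{prop}\label{two}
There is a $\Gamma$-graded Hopf $\ZZ_2$-subalgebra $H_2\subset U(\fg^0\otimes\QQ_2)$ with a structural basis, together with an $H_2$-stable graded $\ZZ_2$-module $\fl_2=\fl_2^0\oplus\fl_2^1$, such that $\fl_2$ is a lattice in each graded piece of $\fg\otimes\QQ_2$ and
\[
\fl^0_2=H_2\cap(\fg^0\otimes\QQ_2),\qquad[\fl^1_2,\fl^1_2]\subset2\,\fl^0_2.
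\]
\end{prop}

\begin{proof}
For each positive null root $\kappa$, choose a basis of $\fg_\kappa$ consisting of even and odd vectors, and the dual basis of $\fg_{-\kappa}$. Let $\fb^\pm$ be the $\ZZ_2$-spans of the iterated brackets of the positive, respectively negative, basis vectors. A root is a sum of null roots on its own side in only finitely many ways, so each graded piece of $\fb^\pm$ is finitely generated. By Theorem \ref{scheithauer}(3) and \eqref{cartan}, the bracket of a positive and a negative basis vector lies in $\Gamma$. Hence
\[
\fb=\fb^-\oplus(\Gamma\otimes\ZZ_2)\oplus\fb^+
\]
is closed under brackets. By Theorem \ref{scheithauer}(3), it is a lattice in each graded piece.

Let $H_2$ be generated by the coefficients of $\exp(4xv)$ for the homogeneous $v\in\fb^0$. It preserves $\fb$, since $4^n/n!\in\ZZ_2$. Its module of primitive elements $\fl_2^0$ contains $4\fb^0$, and it is finitely generated in each degree by the argument of Proposition \ref{local}. So Theorem \ref{borcherds} applies. Finally, take $\fl^1_2=4\fb^1$.
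\end{proof}

\section{The fake monster formal supergroup}

We now assemble the local Hopf algebras and adjoin the odd states.

\begin{theorem}\label{main}
Let $\fg$ be the fake monster superalgebra over $\QQ$. There is a smooth $\II_{9,1}$-graded Hopf superalgebra $\UU$ over $\ZZ$ with $\UU\otimes\QQ=U(\fg)$. Its primitive elements form a Lie superalgebra $\fl$ such that:
\begin{enumerate}
\item each $\fl_\alpha$ is a lattice in $\fg_\alpha$;
\item $d(\alpha)\,\fm_\alpha\subset\fl_\alpha\otimes\ZZ[\frac12]\subset d(\alpha)^{-1}\fm_\alpha$ for every root $\alpha$;
\item for every primitive root $\alpha$, the module $\fl_\alpha\otimes\ZZ[\frac12]$ is the full lattice $\fm_\alpha$ of physical states, and it is dual to $\fl_{-\alpha}\otimes\ZZ[\frac12]$.
\end{enumerate}
Thus the integral form $\fl$ of $\fg$ is the Lie superalgebra of a smooth formal supergroup over $\ZZ$.
\end{theorem}

\begin{proof}
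Let $\fl$ be the set of elements of $\fg$ lying in $\fl_p$ for every prime $p$. In a fixed degree, $\fl_p$ is a lattice for all $p$ and equals $\fm_p$ for almost all $p$. Hence $\fl$ is a lattice in each degree, with completions $\fl_p$. Properties (1)--(3) follow from Propositions \ref{local} and \ref{two} and Theorem \ref{noghost}. By Propositions \ref{oddbracket} and \ref{two}, we have $[\fl^1,\fl^1]\subset2\,\fl^0$.

We claim that every $a_1\in\fl^0_\alpha$ is the first coefficient of a homogeneous curve in $U(\fg^0)$ whose coefficients lie in every $H_p$. Suppose that $n\ge2$ and that $a_1,\dots,a_{n-1}$ have been found. Requiring the coefficient of $x^n$ in the logarithm to vanish gives a rational extension of the curve, with next coefficient
\[
b=\sum_{k=2}^n\frac{(-1)^k}{k}\sum_{\substack{i_1+\dots+i_k=n\\ i_1,\dots,i_k\ge1}}a_{i_1}\cdots a_{i_k}.
\]
It lies in $H_p$ for $p>n$. For $p\le n$, Lemma \ref{extension} gives a homogeneous extension with next coefficient $b_p\in H_p$. The difference $b_p-b$ is primitive, so it lies in $\fg^0_{n\alpha}\otimes\QQ_p$. Since $\QQ/\ZZ=\bigoplus_p\QQ_p/\ZZ_p$, there is a $y\in\fg^0_{n\alpha}$ with
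\[
y\equiv b_p-b \pmod{\fl_p}\quad\text{for } p\le n,\qquad y\in\fl_p\quad\text{for } p>n.
\]
Then $a_n=b+y$ extends the curve and lies in every $H_p$. This proves the claim.

Let $H$ be the ring generated by the coefficients of these curves. It contains $\fl^0$ and lies in every $H_p$. So its primitive elements are exactly $\fl^0$, and it preserves $\fl^1$. By Theorem \ref{borcherds}, it is a Hopf algebra with a structural basis $Z_{\mathbf n}$. Also $H\otimes\QQ=U(\fg^0)$.

Let $\UU\subset U(\fg)$ be the ring generated by $H$ and $\fl^1$. It is a graded Hopf superalgebra. For $h\in H$ and $s,t\in\fl^1$ we have
\[
hs=\sum(h_{(1)}\cdot s)\,h_{(2)},\qquad st+ts\in\fl^0,\qquad s^2=\tfrac12[s,s]\in\fl^0.
\]
Choose an ordered basis $(s_j)$ of $\fl^1$. By these relations and induction on the number of odd factors, $\UU$ is spanned over $\ZZ$ by the elements
\[
s_{j_1}\cdots s_{j_k}Z_{\mathbf n},\qquad j_1<\dots<j_k.
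\]
By the Poincar\'e-Birkhoff-Witt theorem, they form a basis of $U(\fg)$ over $\QQ$. The $s_j$ are primitive, so this basis identifies $\UU$, as a coalgebra, with the tensor product of the exterior coalgebra on $\fl^1$ and $H$. Therefore $\UU$ is smooth, and its primitive elements are $\fl^0\oplus\fl^1$.
\end{proof}

\begin{cor}
For every odd prime $p$, the reduction $\fl/p\fl$ is a restricted Lie superalgebra with the root multiplicities \eqref{mult}.
\end{cor}

\begin{proof}
The basis above remains a basis of the same kind modulo $p$, so $\fl/p\fl$ is the space of primitive elements of $\UU/p\UU$. In characteristic $p$, the $p$th power of an even primitive element is primitive.
\end{proof}

\section*{Data Availability}

This paper is purely theoretical and involves no data.

\end{document}
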